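# The 1-Token Theorem and Efficient Limit-Determinisation of Parity Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a structure theorem for the parity automata on which Eve wins the 1-token game. Each of them simulates an equivalent limit-deterministic Büchi automaton of polynomial size, which can be computed in polynomial time for every fixed parity index. It follows that these automata are good for Markov decision processes, so the 1-token game certifies in polynomial time a property that is PSPACE-hard to decide. Conversely, every good-for-MDPs limit-deterministic automaton has an equivalent automaton, with at most twice as many states, on which Eve wins the game. The key step shows that accepting runs need only finitely many choices that discard an option. The polynomial-time determinisation of history-deterministic Büchi automata and the 2-token theorem both follow from our construction.

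## 1 Introduction

An automaton on infinite words is history-deterministic (HD) if one strategy, seeing only the letters read so far, builds an accepting run on every word of its language. Such automata can replace deterministic ones in two-player games [HP06]. When the environment is random, less is needed. An automaton is good for MDPs (GFM) if its product with any finite Markov decision process gives the correct optimal probability [HPS+20]. GFM Büchi automata recognise all ω-regular languages, which makes them a standard tool in probabilistic verification and reinforcement learning.

The two properties have been understood to very different degrees. History-determinism is characterised by the 2-token game, so it can be recognised in polynomial time for each fixed parity index [LP25]. Being GFM is PSPACE-hard to recognise [STZ]. The 1-token game, meanwhile, does not characterise history-determinism, and has served mainly as a tool in proofs. We show that it has a meaning of its own: one token suffices against a random environment, just as two tokens suffice against an adversary.

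### 1.1 Related work

**Token games.** Bagnol and Kuperberg [BK18] introduced token games and proved that two tokens characterise history-determinism for Büchi automata. The co-Büchi case followed in [BKLS20], and Lehtinen and Prakash [LP25] settled all parity indices.

Acharya, Jurdziński and Prakash [AJP24] showed that the winner of the 1-token game is unchanged when Adam receives a fixed lookahead. They deduced that one token characterises history-determinism of semantically-deterministic Büchi automata, and that the Joker game of [KS15] does so for all Büchi automata. They also showed that both statements fail for parity automata. This leaves the question of what a win in these games does imply.

**Determinisation and limit-determinisation.** HD Büchi automata can be determinised with quadratically many states [KS15] and in polynomial time [AJP24]. Some increase in size is unavoidable [CPT26]. For HD co-Büchi automata the cost is already exponential [KS15].

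Probabilistic verification needs only limit-deterministic automata, which become deterministic after one jump [Var85, CY95]. The usual constructions work for MDPs because the jump can be postponed [CY95, SEJK16]. They are exponential, and necessarily so for arbitrary Büchi automata [STZ].

**Recognising good-for-MDPs automata.** Hahn et al. [HPS+20] certify that an automaton is GFM by checking that it simulates an equivalent automaton already known to be GFM. This reference automaton has exponential size in general. Schewe, Tang and Zhanabekova [STZ] give an EXPTIME decision procedure and the PSPACE lower bound.

### 1.2 Our Contributions

- We prove that the 1-token game alone yields a polynomial limit-determinisation, for every parity index. Postponable automata are defined in Section 2.3.

  > **Theorem A (The 1-token theorem).** Let $\mathcal A$ be a parity automaton with $n$ states and $e$ distinct even priorities on which Eve wins the 1-token game. There is an equivalent postponable limit-deterministic Büchi automaton $\mathcal B$ with at most $n+en^2$ states such that $\mathcal A$ step-ahead simulates $\mathcal B$. For every fixed parity index, $\mathcal B$ can be computed in polynomial time.

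  In particular, all HD parity automata can be limit-determinised at polynomial cost, although they cannot be determinised at polynomial cost.

- We give the 1-token game and the Joker game a probabilistic meaning. Write $W(\sigma)$ for the set of words on which a resolver $\sigma$ builds an accepting run.

  > **Theorem B.** Let $\mathcal A$ be a parity automaton and $\mu$ a Borel probability measure on $\Sigma^\omega$.
  > 1. If Eve wins the 1-token game on $\mathcal A$, then for every $\varepsilon>0$ some resolver $\sigma$ satisfies $\mu(W(\sigma))\ge\mu(L(\mathcal A))-\varepsilon$. Hence $\mathcal A$ is good for MDPs, even countably infinite ones.
  > 2. If Eve wins the Joker game on $\mathcal A$, then some resolver $\sigma$ satisfies $\mu(W(\sigma))=\mu(L(\mathcal A))$.

  For a Büchi automaton, this certifies the GFM property by one parity game with three priorities, played on pairs of its own states. No reference automaton is needed.

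- We show that this certificate loses essentially no succinctness against the classical format for MDPs.

  > **Theorem C.** Every GFM limit-deterministic Büchi automaton with $n$ states has an equivalent Büchi automaton with at most $2n$ states on which Eve wins the 1-token game.

  Together, Theorems A–C identify the two classes up to a polynomial change in size. They recognise all ω-regular languages and can be exponentially smaller than HD automata (Example 13).

- Two known theorems follow: the determinisation theorem of [AJP24] (Remark 10) and the 2-token theorem of [LP25] (Corollary 12). Neither is used in our proofs.

We build on several earlier ideas. The induction on priorities, with separate odd and even steps, follows [LP25], and the odd step is a form of the safe coverage of [KS15, LP25]. Sprint simulation, the automaton on pairs and the iteration on optimal ranks come from [AJP24], which builds on [KS15]. The main new ingredient is Lemma 5, which allows the induction to run with a single token. We also use ranks that are just numbers of strongly connected components, which makes the even step short for all indices.

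## 2 Preliminaries

### 2.1 Automata

A *parity automaton* has finitely many states and transitions $q\xrightarrow{a:c}q'$, where $a$ is a letter of a finite alphabet $\Sigma$ and $c\in\mathbb N$ is a priority. It need not be complete. A letter is *enabled* at $q$ if $q$ has a transition on it. We write $q\xrightarrow{u}p$ if there is a path labelled by the finite word $u$.

An infinite run is *accepting* if the highest priority that it sees infinitely often is even. We write $L(\mathcal A,q)$ for the language accepted from $q$. If an initial state $q_0$ is given, then $L(\mathcal A)=L(\mathcal A,q_0)$. A *Büchi automaton* uses priorities 1 and 2, and its transitions of priority 2 are called accepting. Fixing the *parity index* means fixing the set of available priorities.

A *cycle* is a non-empty closed walk, not necessarily simple. It is accepting or rejecting according to the parity of its highest priority. A strongly connected component (SCC) is *bottom* if no edge leaves it.

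A *resolver* builds a run from $q_0$, choosing each transition from the letters read so far, including the current one. It may get stuck. The automaton is *HD* if $W(\sigma)=L(\mathcal A)$ for some resolver $\sigma$.

### 2.2 Games on Automata

**Definition 1 (Step-ahead simulation).** Let $q$ and $p$ be states of two parity automata, possibly the same one. In the game $G_1(q;p)$, Eve's token starts at $q$ and Adam's at $p$. In each round:

1. Adam picks a letter enabled at his token.
2. Eve moves her token on that letter.
3. Adam moves his token on that letter.

A player who cannot move loses. Eve wins an infinite play if her run is accepting or Adam's is not. If she has a winning strategy, then $q$ *step-ahead simulates* $p$, written $q\sqsupseteq p$.

We write $q\equiv p$ if $q\sqsupseteq p$ and $p\sqsupseteq q$. To specify the automata, we write $q\sqsupseteq_{\mathcal A}p$ or $(\mathcal A,q)\sqsupseteq(\mathcal B,p)$. Automata with initial states are compared at those states.

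The *1-token game* on $\mathcal A$ is $G_1(q_0;q_0)$. In its usual formulation, a token that cannot move goes to a rejecting sink. A win for Eve under our convention is a win under the usual one. The converse holds if all states have non-empty languages, since Adam can then complete an accepting run whenever Eve is stuck. We therefore delete states with empty language from input automata, ignoring the trivial case $L(\mathcal A)=\emptyset$. Auxiliary automata may contain such states.

The other two games use the usual sink convention.

- In the *2-token game*, Adam moves two tokens after Eve's move. Her run must be accepting if either of his is.
- In the *Joker game*, Adam has one token. In any round he may *play Joker*, taking a transition from the state that Eve occupied at the start of the round. Eve must build an accepting run if he plays finitely many Jokers and his transitions satisfy the parity condition.

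Eve's objective in $G_1$ is a disjunction of two parity conditions, and hence a Rabin condition. She thus has one positional strategy $f$ that wins from all her winning positions [Zie98]. We write $f(q,p,a)$ for the transition it chooses. For a fixed index, both $\sqsupseteq$ and $f$ can be computed in polynomial time [EJ99].

**Lemma 2.**

1. The relation $\sqsupseteq$ is transitive.
2. If $q\sqsupseteq p$ and $a$ is enabled at $p$, then some $a$-successor of $q$ step-ahead simulates every $a$-successor of $p$.
3. If $q\sqsupseteq p$, then $q$ accepts every word that $p$ accepts. If moreover $p\xrightarrow{u}p'$, then $q\xrightarrow{u}q'$ for some $q'\sqsupseteq p'$.

*Proof.* For (1), Eve keeps an intermediate token in her memory. She moves it against Adam's token, and moves her own token against it. For (2) and (3), every position reached under a winning strategy is winning, because acceptance does not depend on finite prefixes. ∎

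### 2.3 Limit-Deterministic Automata and MDPs

A Büchi automaton is *limit-deterministic* if it has a *final part*: a set of states that is closed under transitions, is deterministic, and contains all accepting transitions. The other states form the *initial part*. Transitions from the initial part to the final part are *jumps*, and those within the initial part are *internal*.

Such an automaton is *postponable* if:

- it starts in the initial part, and its internal transitions are deterministic;
- for every jump $r\xrightarrow{a}x$ there is an internal transition $r\xrightarrow{a}r'$, and for every transition $x\xrightarrow{b}y$ there is then a jump $r'\xrightarrow{b}y$.

Eve wins the 1-token game on every postponable automaton. She takes internal transitions until Adam jumps, joins his token in the next round, and then copies him.

Consider an MDP with states labelled by letters. Its *semantic value* for $\mathcal A$ is the supremum, over strategies, of the probability that the sequence of labels is in $L(\mathcal A)$. In the product with $\mathcal A$, a strategy also chooses at each step a transition of $\mathcal A$ on the current label. The *syntactic value* is the supremum of the probability that this run is accepting. It is at most the semantic value, and $\mathcal A$ is *GFM* if the two agree for all finite MDPs.

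## 3 Stable Automata Are Enough

We first single out the transitions that discard no option.

**Definition 3.** A state $q$ is *reflexive* if $q\sqsupseteq q$. A transition $q\xrightarrow{a:c}q'$ is *neutral* if $q$ is reflexive and $q'\sqsupseteq q''$ for every $a$-successor $q''$ of $q$. The *core* of an automaton consists of its reflexive states and neutral transitions. An automaton is *stable* if it equals its core.

The target of a neutral transition is reflexive. By Lemma 2(2), a reflexive state has a neutral transition on every enabled letter.

**Lemma 4.**

1. If $q$ is reflexive and $q\xrightarrow{u}p$, then there is a path of neutral transitions from $q$ on $u$. Every such path ends in a state $r\sqsupseteq p$.
2. In a stable automaton, if $q\equiv p$, $q\xrightarrow{u}q'$ and $p\xrightarrow{u}p'$, then $q'\equiv p'$. In particular, $q'$ accepts exactly the words $w$ such that $q$ accepts $uw$.
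3. The core of every automaton is stable.

*Proof.* (1) We use induction on $u$, the empty word being immediate. If $r$ is reflexive and $r\sqsupseteq p'\xrightarrow{a}p$, then $r$ has an $a$-successor $y\sqsupseteq p$. So $r$ has a neutral $a$-transition, and the target of any such transition step-ahead simulates $y$.

(2) By Lemma 2(3), $q\xrightarrow{u}y$ for some $y\sqsupseteq p'$, and $q'\sqsupseteq y$ by (1). The other direction is symmetric. Taking $p=q$ shows that all $u$-successors of $q$ have the same language.

(3) Let $q\equiv_{\mathcal A}p$. Let Eve follow a winning strategy of $\mathcal A$ from $(q,p)$, while Adam moves in the core. On a letter $a$, she moves to a state $q'$ that step-ahead simulates all $a$-successors of $p$. Since $p\sqsupseteq q$, each $a$-successor $x$ of $q$ is step-ahead simulated by an $a$-successor of $p$. Hence $q'\sqsupseteq x$, and her move is neutral.

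Taking $x=q'$ shows that Adam's neutral move to $p'$ satisfies $p'\sqsupseteq q'$. Thus $q'\equiv_{\mathcal A}p'$, and the argument repeats. Eve therefore wins from $(q,p)$ inside the core. This applies when $q=p$ is reflexive, and when $q$ and $p$ are neutral successors of one state on one letter. So the core is stable. ∎

Non-neutral transitions can be indispensable, as the jump of a limit-deterministic automaton shows. The next lemma says that finitely many of them always suffice. Its proof stacks Eve's strategy on itself to obtain lookahead, as in [AJP24], and applies this to a maximal accepting cycle.

**Lemma 5.** If $q$ is reflexive, then every word in $L(\mathcal A,q)$ has an accepting run from $q$ that eventually stays in the core.

*Proof.* The words with such a run form an ω-regular subset of $L(\mathcal A,q)$. Two ω-regular languages with the same ultimately periodic words are equal [Büc62]. It therefore suffices to treat a word $uv^\omega\in L(\mathcal A,q)$.

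Write $\rho(t)$ for the state of a run $\rho$ after $t$ letters. If $\rho$ starts at a reflexive state, its *reply* $\rho'$ is the run that Eve's winning strategy builds against $\rho$ from that same state. The reply is accepting if $\rho$ is, and $\rho'(t)\sqsupseteq\rho(t)$. Since Eve moves first,

$$\rho'(t+1)\sqsupseteq y\quad\text{for every successor } y \text{ of } \rho(t) \text{ on the next letter.}\tag{1}$$

*Choosing a maximal cycle.* Let $P$ be the set of states that are reachable from $q$ on a word in $uv^*$ and lie on an accepting cycle labelled, from that state, by a power of $v$. If an accepting run from $q$ on $uv^\omega$ visits a state after infinitely many prefixes in $uv^*$, then that state is in $P$. In particular, $P$ is non-empty.

Every $p\in P$ has some $p'\in P$ with $p'\sqsupseteq p$. To see this, take an accepting run that visits $p$ after infinitely many prefixes in $uv^*$, and let $p'$ be a state that its reply visits infinitely often at those times.

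Draw an edge from $x\in P$ to $y\in P$ whenever $y\sqsupseteq x$, and choose $p$ in a bottom SCC of this graph. By transitivity, $p$ is reflexive, and

$$p'\in P \text{ and } p'\sqsupseteq p\quad\text{imply}\quad p\sqsupseteq p'.\tag{2}$$

Let a power $z$ of $v$ label an accepting cycle at $p$, and let $k=|z|$. Let $\rho_0$ be the run from $p$ on $z^\omega$ that repeats this cycle, and let $\rho_{j+1}$ be the reply to $\rho_j$. All these runs are accepting.

*Claim.* Let $j>i\ge0$ and $s\ge0$. If $x$ is reachable from $\rho_0(s)$ on the next $i$ letters of $z^\omega$, then $\rho_j(s+i)\sqsupseteq x$.

For $i=0$ this follows from transitivity. For the inductive step, let $j>i+1$, let $x'$ be reachable on the next $i$ letters, and let $x$ be a successor of $x'$ on the following letter. By induction, $\rho_{j-1}(s+i)\sqsupseteq x'$. Hence $\rho_{j-1}(s+i)$ has a successor $y\sqsupseteq x$ on that letter. By (1), $\rho_j(s+i+1)\sqsupseteq y$, which proves the claim.

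*An eventually neutral run.* Let $\rho=\rho_{k+1}$. For every sufficiently large multiple $s$ of $k$, the state $\rho(s)$ recurs at infinitely many multiples of $k$, so it belongs to $P$. Since $\rho(s)\sqsupseteq\rho_0(s)=p$, condition (2) gives $p\sqsupseteq\rho(s)$.

Fix such an $s$ and let $0\le i<k$. Let $x$ be any successor of $\rho(s+i)$ on the next letter. Then $x$ is reachable from $\rho(s)$ on the first $i+1$ letters of $z$. By Lemma 2(3), some $y\sqsupseteq x$ is reachable from $p$ on those letters. The claim gives

$$\rho(s+i+1)\sqsupseteq y\sqsupseteq x.$$

This includes the case $x=\rho(s+i+1)$. So from some point on, all states of $\rho$ are reflexive and all its transitions are neutral. Prefixing $\rho$ with a path from $q$ to $p$ on a word in $uv^*$ completes the proof. ∎

## 4 Limit-Determinising in Polynomial Time

We construct the final part of $\mathcal B$ one priority at a time.

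**Definition 6.** A deterministic Büchi automaton $\mathcal D$, without an initial state, *covers a word $w$ from* $(\mathcal A,q)$ if there are a factorisation $w=uw'$ and states $p,x$ such that

$$q\xrightarrow{u}p,\qquad(\mathcal A,p)\sqsupseteq(\mathcal D,x),\qquad w'\in L(\mathcal D,x).$$

It *covers* $\mathcal A$ if it covers every $w\in L(\mathcal A,q)$ from $(\mathcal A,q)$, for every reflexive $q$.

Two rules follow from the definition and Lemma 2.

- **(C1)** If $(\mathcal A,q)\sqsupseteq(\mathcal A',q')$ and $w$ is covered from $(\mathcal A',q')$, then $w$ is covered from $(\mathcal A,q)$.
- **(C2)** If $q\xrightarrow{u}p$ and $w$ is covered from $(\mathcal A,p)$, then $uw$ is covered from $(\mathcal A,q)$.

If $q$ is reflexive in a subautomaton $\mathcal A'$ of $\mathcal A$, then $(\mathcal A,q)\sqsupseteq(\mathcal A',q)$, so (C1) applies. By Lemmas 4(3) and 5, any automaton that covers the core of $\mathcal A$ therefore covers $\mathcal A$.

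In Sections 4.1–4.3, $\mathcal R$ is a stable automaton with at most $n$ states and highest priority $h$.

### 4.1 Removing an Odd Priority

**Lemma 7.** Let $h$ be odd, and let $\mathcal R'$ consist of the transitions of $\mathcal R$ that lie on accepting cycles. Then $\mathcal R'$ does not use priority $h$, and any automaton that covers $\mathcal R'$ covers $\mathcal R$.

*Proof.* The first statement is immediate. Every transition of $\mathcal R'$ lies within an SCC of $\mathcal R'$. The highest priority in an SCC with transitions is even, because a transition of that priority lies on an accepting cycle within the SCC.

Let $p$ lie on an accepting cycle, and let $C$ be its SCC in $\mathcal R'$. Consider the game in $\mathcal R$ from $(p,p)$, where Eve follows $f$ and Adam uses only transitions of $C$. Form the graph of reachable pairs of states, with one edge for each possible round, and take a bottom SCC $S$.

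Adam can follow every path in $C$. Hence $S$ contains a pair $(p',p)$, and every transition of $C$ occurs as his move in $S$. Repeating a cycle through all edges of $S$ gives Adam an accepting run, so it gives Eve one too. All her moves in $S$ therefore lie on an accepting cycle and belong to $\mathcal R'$.

Within $\mathcal R'$, Adam cannot leave $C$, so $p'\sqsupseteq_{\mathcal R'}p$. Also, $p'$ lies on an accepting cycle, and $p'\equiv_{\mathcal R}p$ by Lemma 4(2). Apply the same argument to $p'$, and continue until a state repeats. Transitivity gives a state $p^*$ with

$$p^*\equiv_{\mathcal R}p,\qquad p^*\sqsupseteq_{\mathcal R'}p,\qquad p^*\sqsupseteq_{\mathcal R'}p^*.$$

Now let $w\in L(\mathcal R,q)$. An accepting run eventually uses only transitions on an accepting cycle. So $w=uw'$ with $q\xrightarrow{u}p$ and $w'\in L(\mathcal R',p)$, for some $p$ as above. Then $w'\in L(\mathcal R',p^*)$, so $w'$ is covered from $(\mathcal R',p^*)$. Since $(\mathcal R,p)\sqsupseteq(\mathcal R,p^*)\sqsupseteq(\mathcal R',p^*)$, rules (C1) and (C2) finish the proof. ∎

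### 4.2 Removing an Even Priority with a Sprint Self-Simulation

Let $h$ be even. Obtain $\mathcal R^\#$ from $\mathcal R$ by redirecting all transitions of priority $h$ to a new state $\top$. This state has loops of priority $h$ on all letters and on a fresh letter $\#$, which is enabled nowhere else. We abbreviate $\sqsupseteq_{\mathcal R^\#}$ to $\sqsupseteq_\#$.

Only $\top$ step-ahead simulates $\top$. Thus $q\sqsupseteq_\# p$ says that Eve can win while seeing priority $h$ no later than Adam. We say that $\mathcal R$ has a *sprint self-simulation* if for every state $q$ there is $p\equiv_{\mathcal R}q$ with $q\sqsupseteq_\# p$.

**Lemma 8.** Suppose that $\mathcal R$ has a sprint self-simulation. One can construct a deterministic Büchi automaton $\mathcal D_h$ with at most $n^2$ states, and a subautomaton $\mathcal R'$ of $\mathcal R$ without priority $h$, with the following property. If $\mathcal D'$ covers $\mathcal R'$, then the disjoint union of $\mathcal D_h$ and $\mathcal D'$ covers $\mathcal R$.

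*Proof.* Iterating the hypothesis until a state repeats gives, for every $q$, a state $\lambda(q)\equiv_{\mathcal R}q$ with $q\sqsupseteq_\#\lambda(q)\sqsupseteq_\#\lambda(q)$.

*The automaton $\mathcal D_h$.* Its states are the pairs $(q,p)$ of states of $\mathcal R$ with $q\equiv_{\mathcal R}p$ and $q\sqsupseteq_\# p\sqsupseteq_\# p$. Let $a$ be enabled at $q$, and hence at $p$. Using Lemma 2(2) in $\mathcal R^\#$, choose an $a$-successor $y$ of $q$ that step-ahead simulates all $a$-successors of $p$.

- If $y=\top$, choose a transition $q\xrightarrow{a:h}q'$ of $\mathcal R$. Add the accepting transition $(q,p)\xrightarrow{a}(q',\lambda(q'))$.
- Otherwise, choose a neutral transition $p\xrightarrow{a}p'$ of $\mathcal R^\#$. Since $y\sqsupseteq_\# p'$, we have $p'\ne\top$, and $y\equiv_{\mathcal R}p'$ by Lemma 4(2). Add the non-accepting transition $(q,p)\xrightarrow{a}(y,p')$.

By following the first component, Eve shows that

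$$(\mathcal R,q)\sqsupseteq(\mathcal D_h,(q,p)).\tag{3}$$

*The automaton $\mathcal R'$.* Take the core of $\mathcal R^\#$ and delete $\top$. This is a subautomaton of $\mathcal R$ without priority $h$.

Every state $r$ of $\mathcal R'$ is reflexive in $\mathcal R'$. Indeed, the core is stable, so Eve wins from $(r,r)$ in it, and the two tokens remain at equivalent states. If Adam avoids $\top$, so does she.

*Covering.* Let $w\in L(\mathcal R,q)$. By Lemma 4(2), $\mathcal D_h$ has an infinite run on $w$ from $(q,\lambda(q))$. If this run is accepting, then (3) shows that $w$ is covered.

Otherwise, write $w=uw'$ so that the run takes no accepting transition after $u$, and let $(q_1,p_1)$ be its state after $u$. Then $q\xrightarrow{u}q_1\equiv_{\mathcal R}p_1$, so $w'\in L(\mathcal R,p_1)$. It follows that $w'\in L(\mathcal R^\#,p_1)$.

On $w'$, the second component follows neutral transitions of $\mathcal R^\#$ and never reaches $\top$. By Lemma 4(1), no path from $p_1$ on a prefix of $w'$ reaches $\top$. Apply Lemma 5 to the reflexive state $p_1$ of $\mathcal R^\#$. It gives an accepting run on $w'$ that eventually stays in the core and, as it avoids $\top$, in $\mathcal R'$.

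Thus $w'=u'w''$, with $p_1\xrightarrow{u'}p_2$ in $\mathcal R$ and $w''\in L(\mathcal R',p_2)$. The automaton $\mathcal D'$ covers $w''$ from $(\mathcal R',p_2)$. By (C1) and (C2), it covers $w'$ from $(\mathcal R,p_1)$, hence from $(\mathcal R,q_1)$, and so it covers $w$ from $(\mathcal R,q)$. ∎

### 4.3 Obtaining a Sprint Self-Simulation

**Lemma 9.** Let $h$ be even. There is a stable automaton $\mathcal R^*$ with the same states and highest priority as $\mathcal R$, and no new priorities, that has a sprint self-simulation and satisfies $(\mathcal R^*,q)\equiv(\mathcal R,q)$ for all $q$. For a fixed index, it can be computed in polynomial time.

*Proof.* Call a transition *low* if its priority is below $h$.

*Ranks.* Fix Eve's positional strategy $f$ in $\mathcal R$. Define a graph $G$ on the pairs $(q,p)$ with $q\equiv p$. Whenever $\delta=f(q,p,a)$ is low and $\delta'$ is an $a$-transition from $p$, add an edge to the pair of their targets. Call $\delta$ the edge's *Eve-label* and $\delta'$ its *Adam-label*.

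Give distinct natural numbers to the SCCs of $G$, including the trivial ones, so that no edge increases the number. Let $\operatorname{rank}(q,p)$ be the number of the SCC of $(q,p)$, and put

$$\operatorname{opt}(q)=\min_{p\equiv q}\operatorname{rank}(q,p).$$

A vertex $(q,p)$ is *optimal* if it attains this minimum.

*The iteration.* Repeat the following steps until neither changes the automaton, recomputing $f$ and the ranks each time.

1. Delete every low transition that is not the Eve-label of an edge leaving an optimal vertex.
2. Give priority $h$ to every transition that lies on no rejecting cycle.

Each iteration except the last reduces the number of low transitions, which gives the time bound.

*Step 1 preserves every state up to $\equiv$.* Let $\mathcal R_1$ be its result. We have $(\mathcal R,q)\sqsupseteq(\mathcal R_1,q)$, because $q$ is reflexive in $\mathcal R$. For the converse, Eve plays in $\mathcal R_1$ and keeps a memory token in $\mathcal R$. When her token is at $q$, the memory at $m$ and Adam's token at $p$, she maintains that $q\equiv m\equiv p$ in $\mathcal R$ and that $(q,m)$ is optimal. She chooses the initial memory accordingly.

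On a letter $a$, she moves to $q'$ by $f(q,m,a)$, which has not been deleted. She moves the memory to $m'$ by $f(m,p,a)$. If $(q',m')$ is not optimal, she *resets* the memory to a state that makes the pair optimal. Whenever her move is low,

$$\operatorname{opt}(q')\le\operatorname{rank}(q',m')\le\operatorname{rank}(q,m)=\operatorname{opt}(q),\tag{4}$$

and the first inequality is strict if she resets.

So if she resets infinitely often, she sees priority $h$ infinitely often and wins. Otherwise, from some point on, the memory follows $f$ against Adam and her token follows $f$ against the memory. She wins in this case too.

Hence $(\mathcal R_1,q)\equiv(\mathcal R,q)$ for all $q$. By transitivity, $\mathcal R_1$ has the same relation $\sqsupseteq$ as $\mathcal R$, so it is stable.

*Step 2 preserves the acceptance of every run.* The transitions that recur in a rejecting run form a rejecting cycle, so their priorities do not change. Raising priorities to the highest even value cannot spoil an accepting run. Step 2 therefore also preserves stability, and every state up to $\equiv$.

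*The fixed point.* Now let $f$, $G$ and the ranks refer to the final automaton $\mathcal R^*$. By step 1 and (4), no low transition increases $\operatorname{opt}$. By step 2, every low transition lies on a rejecting cycle, all of whose transitions are low. So $\operatorname{opt}$ is constant along low transitions, and equality holds throughout (4) on every edge that leaves an optimal vertex.

Fix an optimal vertex $(q,p)$, with SCC $S$. Every vertex reachable from it is optimal and has the same rank. Thus $S$ is a bottom SCC, and all its vertices are optimal.

We claim that no Adam-label in $S$ has priority $h$. Suppose that one does. Let $\delta$ be an Eve-label of highest priority in $S$, and let $Z$ be a rejecting cycle through $\delta$. All states of $Z$ have $\operatorname{opt}$ equal to the number of $S$. Each transition of $Z$ is the Eve-label of an edge leaving an optimal vertex, and that vertex must therefore be in $S$. Hence $\delta$ has the highest priority on $Z$, and this priority is odd. Repeating a cycle through all edges of $S$ now gives Adam an accepting run and Eve a rejecting one. This contradicts the choice of $f$.

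So when Eve follows $f$ from $(q,p)$, Adam cannot see priority $h$ in an earlier round than she does. If she never sees it, she still wins, since $f$ is winning. Thus $q\sqsupseteq_\# p$. ∎

### 4.4 Proof of Theorem A

We first show that every automaton with at most $n$ states and $e$ even priorities is covered by a deterministic Büchi automaton with at most $en^2$ states. We use induction on the number of priorities.

Pass to the core. If it has no transitions, there is nothing to cover. If its highest priority is odd, apply Lemma 7 and the induction hypothesis. If it is even, apply Lemma 9; by (C1), it suffices to cover the resulting automaton. Lemma 8 then removes one even priority at a cost of $n^2$ states, and the induction hypothesis applies.

Now suppose that $q_0\sqsupseteq_{\mathcal A}q_0$, and let $\mathcal D$ be this cover of $\mathcal A$. For every reflexive state $r$ and enabled letter $a$, fix a neutral transition and call its target $r\cdot a$. Extend this notation to words. Define $\mathcal B$ as follows.

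- Its initial part consists of the reflexive states of $\mathcal A$, with initial state $q_0$ and non-accepting transitions $r\xrightarrow{a}r\cdot a$.
- Its final part is $\mathcal D$.
- There is a jump $r\xrightarrow{a}x$ whenever $(\mathcal A,r\cdot a)\sqsupseteq(\mathcal D,x)$.

By Lemma 2(2) and neutrality, for every reflexive $r$,

$$r\sqsupseteq x \text{ and } x\xrightarrow{b}y\quad\text{imply}\quad r\cdot b\sqsupseteq y.\tag{5}$$

Hence $\mathcal B$ is postponable.

To step-ahead simulate $\mathcal B$ in $\mathcal A$, Eve follows the chosen neutral transitions. When Adam jumps to $x$, her state step-ahead simulates $x$, and she switches to a strategy witnessing this. In particular, $L(\mathcal B)\subseteq L(\mathcal A)$.

Conversely, let $w\in L(\mathcal A)$. Covering gives $w=uw'$ with $q_0\xrightarrow{u}p\sqsupseteq x$ and $w'\in L(\mathcal D,x)$. By Lemma 4(1), $q_0\cdot u\sqsupseteq x$. By (5), $\mathcal B$ can read $u$ in its initial part and then join the accepting run of $\mathcal D$ on the next letter. So $w\in L(\mathcal B)$.

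The automaton $\mathcal B$ has at most $n+en^2$ states. For a fixed index, its construction solves polynomially many step-ahead simulation games of polynomial size and bounded index. ∎

**Remark 10.** If $\mathcal R$ in Lemma 8 is a Büchi automaton, then $\mathcal R'$ accepts nothing. The proof then shows that $\mathcal D_h$, started at $(q,\lambda(q))$, recognises $L(\mathcal R,q)$. Eve wins the Joker game on every HD automaton, so such an automaton is equivalent to its core (see the proof of Theorem B(2)). With Lemma 9, this recovers the polynomial-time determinisation of HD Büchi automata with $n^2$ states [AJP24].

## 5 What One Token Is Good For

### 5.1 Resolvers

Suppose that Eve wins the 1-token game on $\mathcal A$. Let $\mathcal B$ be given by Theorem A, with final part $F$. For $T\in\mathbb N$ and $x\in F$, let $E_{T,x}$ be the set of words on which $\mathcal B$ has an accepting run that is in state $x$ after $T$ letters. The Borel sets $E_T=\bigcup_{x\in F}E_{T,x}$ increase with $T$, and their union is $L(\mathcal A)$.

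The next lemma says that the choice of $x$ can be made arbitrarily late. Write $w_{<N}$ for the prefix of $w$ of length $N$.

**Lemma 11.** For all $N\ge T$ and $\gamma:\Sigma^N\to F$, there is a resolver $\sigma$ of $\mathcal A$ such that $w\in W(\sigma)$ whenever $w\in E_{T,\gamma(w_{<N})}$.

*Proof.* We first describe a resolver of $\mathcal B$. It takes internal transitions for $N$ letters, reading a word $u$. Suppose that some path of $\mathcal B$ on $u$ from the initial state is in $\gamma(u)$ after $T$ letters. Its last state $y$ is determined, since the final part is deterministic. On the next letter, the resolver jumps to the successor of $y$. By repeated use of postponability, the internal transitions and this jump exist whenever that successor does.

This resolver builds an accepting run on all the required words. Playing Eve's step-ahead simulation strategy against it gives a resolver of $\mathcal A$. ∎

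Taking $N=T$ and $\gamma$ constant gives countably many resolvers with

$$L(\mathcal A)=\bigcup_{i\ge1}W(\sigma_i).\tag{6}$$

In the terminology of [HIK26], $\mathcal A$ is ω-explorable.

*Proof of Theorem B(1).* We may assume that $F$ is non-empty. Choose $T$ with $\mu(E_T)\ge\mu(L(\mathcal A))-\varepsilon/2$.

Every Borel set can be approximated in measure by finite unions of cylinders. So there are $N\ge T$ and sets $K_x$, each depending only on the first $N$ letters, with

$$\sum_{x\in F}\mu(K_x\,\triangle\,E_{T,x})\le\varepsilon/2.$$

For $u\in\Sigma^N$, let $\gamma(u)$ be a state $x$ with $u\Sigma^\omega\subseteq K_x$ if there is one, and an arbitrary state otherwise. A word of $E_T$ outside all these symmetric differences belongs to $E_{T,\gamma(w_{<N})}$. Lemma 11 gives the required resolver.

Now take any MDP and any strategy in it, and let $\mu$ be the law of the sequence of labels. Choices in the automaton do not affect the MDP, so this strategy and the resolver together form a strategy in the product. They lose at most $\varepsilon$ in probability. Taking suprema shows that the syntactic and semantic values agree. ∎

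*Proof of Theorem B(2).* Fix a winning strategy for Eve in the Joker game, and consider plays in which Adam has not played Joker. If Eve moves from $q$ to $q'$ on $a$, Adam could play Joker to any $a$-successor $q''$ of $q$, and never play Joker again. Hence $q'\sqsupseteq q''$. The state $q_0$ is reflexive, so all her moves in these plays are neutral. Playing against an accepting run shows that the core recognises $L(\mathcal A)$. We may therefore assume that $\mathcal A$ is stable.

Take resolvers as in (6), extended so that they move whenever they can. By Lemma 4(2), all states reached on the same finite word are equivalent. After a prefix $u$, let $i(u)$ be the least $i\le|u|$ with

$$\mu\bigl(W(\sigma_i)\mid u\Sigma^\omega\bigr)>1/2.$$

Put $i(u)=1$ if there is no such $i$ or if the cylinder has measure zero. On the next letter $a$, our resolver moves from its state $q$ by $f(q,p,a)$, where $p$ is the state of $\sigma_{i(u)}$ after $u$.

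By Lévy's zero–one law, along almost every word $w$, each of these conditional probabilities converges to the indicator of $w\in W(\sigma_i)$. So for almost every $w\in L(\mathcal A)$, the index eventually settles on the least $i$ with $w\in W(\sigma_i)$. From then on, our resolver follows $f$ from a winning position against an accepting run. Its own run is therefore accepting. ∎

A second token lets Eve combine all the resolvers in (6) without any measure. The nesting below is that of [BK18], applied to infinitely many tokens.

**Corollary 12 (The 2-token theorem [LP25]).** A parity automaton is HD if and only if Eve wins the 2-token game on it.

*Proof.* A resolver witnessing history-determinism wins the game. Conversely, let $\tau$ be a winning strategy. Eve then also wins the 1-token game, so (6) holds.

For each $i\ge1$, let a token $t_i$ follow $\tau$ against two tokens: the run of $\sigma_i$, and $t_{i+1}$. The move of $t_i$ in a round depends only on the letters so far and on moves from earlier rounds. All these tokens are therefore well defined, by induction on rounds.

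If $w\in W(\sigma_i)$, then the run of $t_i$ on $w$ is accepting, and so are those of $t_{i-1},\dots,t_1$. Thus $t_1$ is a resolver that succeeds on every word in the language. ∎

### 5.2 Succinctness

*Proof of Theorem C.* Let $\mathcal A$ be a GFM limit-deterministic automaton with $n$ states and non-empty language $L$. We first show that every non-empty residual $u^{-1}L=\{w:uw\in L\}$ is the language of a state. Arguments of this kind also appear in [STZ].

The case of empty $u$ is immediate. Otherwise, let $q_1,\dots,q_k$ be the states reachable on $u$, and suppose that none recognises $u^{-1}L$. Choose ultimately periodic words $w_j\in u^{-1}L\setminus L(\mathcal A,q_j)$. Consider the finite Markov chain that emits $u$, then picks $j$ uniformly and emits $w_j$. Its semantic value is 1. In the product, the state reached after $u$ is chosen before $j$, so the syntactic value is at most $1-1/k$. This contradicts the GFM property.

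Hence there are at most $n$ non-empty residuals. Use them as an initial part, starting at $L$, with internal transitions $K\xrightarrow{a}a^{-1}K$. As the final part, keep the states of the final part of $\mathcal A$ that have non-empty languages. Add a jump $K\xrightarrow{a}x$ whenever $L(\mathcal A,x)\subseteq a^{-1}K$.

The new automaton accepts only words of $L$. It accepts all of them, because every accepting run of $\mathcal A$ is in the final part after some non-empty prefix. It is postponable, because $x\xrightarrow{b}y$ in the final part implies $L(\mathcal A,y)=b^{-1}L(\mathcal A,x)$. So Eve wins the 1-token game on it, and it has at most $2n$ states. ∎

An exponential gap between GFM and HD automata is known [STZ]. The memory argument of [DJW97] shows that it already occurs for automata on which Eve wins the 1-token game.

**Example 13.** Over the letters $a_1,b_1,\dots,a_n,b_n$, let $L_n$ consist of the words in which, for some $i$, both $a_i$ and $b_i$ occur infinitely often. It has a postponable automaton with $2n+1$ states. For each $i$, two final states wait alternately for $a_i$ and $b_i$. One initial state loops on every letter and can jump to any final state.

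Every HD parity automaton $\mathcal H$ for $L_n$ has at least $2^n$ states. Consider the game in which Eve repeatedly picks a set containing one letter from each pair, and Adam picks a letter from it. By cycling through all $2^n$ sets, Eve forces a word in $L_n$. She therefore wins the parity game obtained as the product with $\mathcal H$, and does so positionally, using one set per state of $\mathcal H$. If some set $X$ is never used, Adam can always pick a letter outside $X$. The resulting word is not in $L_n$, a contradiction.

## 6 Discussion

The three games now give three guarantees for parity automata of every index.

| Eve wins | Guarantee |
|---|---|
| the 1-token game | For every measure, some resolver fails with arbitrarily small probability. |
| the Joker game | For every measure, some resolver fails with probability zero. |
| the 2-token game | Some resolver never fails. |

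Neither of the first two guarantees can be strengthened to the next. For the first, take the two-state postponable automaton for "eventually only $a$", and a measure giving positive mass to $a^\omega$ and to each $a^kba^\omega$. A resolver that succeeds on $a^\omega$ jumps at some finite time, and then fails on one of the other words. For the second, [AJP24] gives an automaton that is not HD although Eve wins its Joker game.

The 1-token game is sufficient for being GFM but not necessary, as the PSPACE lower bound suggests. Consider the Büchi automaton over $\{a,b\}$ that guesses each next letter and accepts if infinitely many guesses are correct. Random guessing succeeds almost surely on every word, so it is GFM. Adam nevertheless wins the 1-token game, by always playing the letter that Eve did not guess and moving his token accordingly.

Two quantitative questions remain. We do not know whether the bound $n+en^2$ is tight. Also, our construction solves 1-token games, which is NP-hard when the index is unbounded [Pra24]. It would be interesting to know whether $\mathcal B$ can be computed in polynomial time for all indices at once, given the promise that Eve wins.
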